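\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\TR}{\mathsf{TR}}

\newtheorem*{Theorem}{Theorem}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{theorem}

\begin{document}
\title[Total reflexivity and trivial extensions]
{Independence of the total reflexivity conditions\\ via a trivial extension}
\author{Claude}
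\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jorgensen and \c Sega on the
independence of the total reflexivity conditions over commutative Artinian
local rings. Our ring is a trivial extension by a module of length two, and
the proof rests on one $2\times2$ determinant. A variation produces a
non-reflexive module $M$ over a commutative Artinian local ring $S$ with
$\Ext^i_S(M,S)=0=\Ext^i_S(M^*,S)$ for all $i>0$.
\end{abstract}
\maketitle

\section*{Introduction}

Rings in this paper are commutative and Noetherian unless stated otherwise,
and $(-)^*$ denotes the dual with values in the ring. Auslander and Bridger
\cite{ABr} built the theory of G-dimension on the finite $R$-modules $M$ with
the following properties, now called \emph{totally reflexive} modules:
\begin{enumerate}[\quad (i)]
\item the natural map $M\to M^{**}$ is an isomorphism;
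\item $\Ext^i_R(M,R)=0$ for all $i>0$;
\item $\Ext^i_R(M^*,R)=0$ for all $i>0$.
\end{enumerate}
Avramov and Martsinkovsky \cite{AM} asked whether this list is redundant.
Jorgensen and \c Sega \cite{JS2} showed that neither (ii) nor (iii) can be
dropped, in the following strong form. We reprove their result as
Theorem~\ref{main}.

\begin{Theorem}
Let $k$ be a field that is not algebraic over a finite field. There is an
Artinian local $k$-algebra $R$ with reflexive modules $M_s$, for $s\ge1$,
satisfying
\begin{enumerate}[\quad\rm(1)]
\item $\Ext^i_R(M_s,R)=0$ if and only if $1\le i\le s-1$;
\item $\Ext^i_R(M_s^*,R)=0$ for all $i>0$,
\end{enumerate}
and with a finite non-reflexive module $L$ satisfying
\begin{enumerate}[\quad\rm(1$'$)]
\item $\Ext^i_R(L,R)=0$ for all $i>0$;
\item $\Ext^i_R(L^*,R)\ne0$ for all $i>0$.
\end{enumerate}
\end{Theorem}

The proof in \cite{JS2} extends a sequence of $2\times2$ matrices by matrices
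of sizes $2\times3$ and $3\times7$, and finds the homology of the resulting
complex and of its dual from four tables of vectors. We avoid these
computations by changing the ring. We start with a ring $B$ over which a
complex of $2\times 2$ matrices and its dual are exact for an evident reason,
and we adjoin a square-zero ideal of length two. All homology then comes from
this ideal, on which the $i$th differential acts through the scalar matrix
$\left(\begin{smallmatrix}1&1\\ \alpha^i&1\end{smallmatrix}\right)$. The
singularity of this matrix at $i=0$ makes $k$ a direct summand of $L^*$, and
the Theorem follows quickly. Like the ring of \cite{JS2}, ours is a Koszul
algebra whose maximal ideal has cube zero; its length is ten instead of eight.

The ingredients have earlier sources. The ring $B$ is due to Gasharov and
Peeva \cite{GP}. The complex over $B$, the module of length two, and the
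scalar matrix above were used by Jorgensen and \c Sega \cite[\S\S2,3]{JS1} to
disprove a conjecture of Auslander on the vanishing of Ext. (Christensen and
Holm \cite{CH} showed that any ring as in the Theorem must violate that
conjecture.) Forcing nonvanishing by a direct summand $k$ is an idea from
\cite{JS2}. What we add is the passage to the trivial extension and the
resulting argument. Noncommutative algebras over which (ii) does not imply
total reflexivity were found by Marczinzik \cite{M} and by Ringel and Zhang
\cite{RZ1}. The example of \cite{RZ1} is very small and, like ours, is organized
around a module that is not torsionless, but it does not yield a commutative
ring.

Section 1 contains the entire proof of the Theorem and relies on none of these
examples. The other two sections are supplements. In Section 2 the method is
applied to the original ring and modules of \cite{JS2}. In Section 3 it shows
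that (ii) and (iii) do not imply (i), which answers questions from \cite{JS2}
and \cite{RZ1}.

\section{Independence}

We use two standard facts.

\begin{chunk}\label{transpose}
Let $R$ be a ring and let $N=\Coker\phi$, where $\phi$ is a map of finite free
$R$-modules. The \emph{transpose} $\Tr N=\Coker\phi^*$ is determined by $N$ up
to projective summands. By \cite{ABr} there is an exact sequence
\[
0\to\Ext^1_R(\Tr N,R)\to N\to N^{**}\to\Ext^2_R(\Tr N,R)\to0,
\]
and $\Ext^{i+2}_R(\Tr N,R)\cong\Ext^i_R(N^*,R)$ for $i>0$, because
$N^*=\Ker\phi^*$.

Following \cite{JS2}, for $i>0$ we write $(\TR_i)$ for the condition
$\Ext^i_R(N,R)=0$ and $(\TR_{-i})$ for the condition $\Ext^i_R(\Tr N,R)=0$.
The index $0$ is always excluded.
\end{chunk}

\begin{chunk}\label{bass}
If $R$ is Artinian and local, with residue field $k$ and socle of dimension at
least $2$, then $\Ext^i_R(k,R)\ne0$ for every $i\ge0$. Otherwise, by induction
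on length, some functor $\Ext^i_R(-,R)$ would vanish on all finite modules. The
ring would then be Gorenstein, and its socle would be simple
\cite[3.2.10]{BH}.
\end{chunk}

From now on $k$ is a field and $\alpha\in k^\times$ has infinite order. Such an
element exists whenever $k$ is not algebraic over a finite field.

\begin{chunk}\label{ring}
Let $R$ be the commutative graded $k$-algebra with basis
\[
1;\qquad v,\ x,\ y,\ z,\ w;\qquad vx,\ vy,\ vz,\ vw
\]
in degrees $0$, $1$, $2$, in which the other products of linear basis elements
are given by
\begin{gather}
v^2=z^2=xy=0,\qquad vx+\alpha xz=0,\qquad vy+yz=0,\label{rel1}\\
x^2=y^2=w^2=0,\qquad xw=yw=zw=vw.\label{rel2}
\end{gather}
Associativity is automatic, since any product of three elements of positive
degree is zero. The ring $R$ is Artinian and local. Its maximal ideal $\fm$
satisfies $\fm^3=0$, so its socle contains the $4$-dimensional space $\fm^2$.
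The ideal $(w)$ has basis $w,vw$, and $R$ is the trivial extension of
$B=R/(w)$ by $(w)$.

For $i\in\mathbb Z$ set $C_i=R^2$ and define $d_i\colon C_i\to C_{i-1}$ by
\[
d_i=\begin{pmatrix}v&y\\ \alpha^ix&z\end{pmatrix}.
\]
The relations \eqref{rel1} say that $d_id_{i+1}=0$, so $C$ is a complex. The
map $d_i^*\colon C_{i-1}^*\to C_i^*$ is given by the transposed matrix. We write
\[
H_i(C)=\Ker d_i/\Ima d_{i+1}\qquad\text{and}\qquad
H^i(C^*)=\Ker d_{i+1}^*/\Ima d_i^*.
\]
\end{chunk}

\begin{lemma}\label{homology}
One has $H_i(C)=0=H^i(C^*)$ for all $i\ge1$. The module $H_0(C)$ has the class
of $u=(w,-w)$ as a $k$-basis, and $H^0(C^*)$ has the class of $\sigma=(vw,0)$ as
a $k$-basis.
\end{lemma}

\begin{proof}
Consider the ideal $(x,y)B$, with basis $x,y,vx,vy$, and the quotient
$B/(x,y)B=k[v,z]/(v^2,z^2)$. Both modules are annihilated by $x$ and $y$, so on
both of them every $d_i$ and $d_i^*$ acts as the diagonal matrix with entries
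$v,z$. On both, multiplication by $v$ has kernel equal to its image, and so does
multiplication by $z$. Hence $C$ and $C^*$ become exact when tensored with either
module, and therefore when tensored with $B$. It follows that the inclusions
$wC\subseteq C$ and $wC^*\subseteq C^*$ induce isomorphisms in homology.

Each of $v,x,y,z$ sends $w$ to $vw$ and annihilates $vw$. Thus, on
$wC_i=wk^2\oplus vwk^2$, the map $d_i$ kills the second summand and sends $wa$ to
$vw\,\Delta_ia$, where
\[
\Delta_i=\begin{pmatrix}1&1\\ \alpha^i&1\end{pmatrix}.
\]
The map $d_i^*$ acts in the same way through the transpose $\Delta_i'$ of
$\Delta_i$. Consequently
\begin{equation}\label{formula}
H_i(C)\cong\Ker\Delta_i\oplus\Coker\Delta_{i+1},\qquad
H^i(C^*)\cong\Ker\Delta'_{i+1}\oplus\Coker\Delta'_i.
\end{equation}
Now $\det\Delta_i=1-\alpha^i$ vanishes only for $i=0$. In that case $(1,-1)$
spans $\Ker\Delta_0$ and the class of $(1,0)$ spans $\Coker\Delta_0'$.
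\end{proof}

\begin{lemma}\label{L}
The module $L=\Coker d_1$ has the following properties.
\begin{enumerate}[\quad\rm(a)]
\item $\Ext^i_R(L,R)=0$ and $\Ext^i_R(L^*,R)\ne0$ for all $i>0$.
\item The natural map $L\to L^{**}$ is neither injective nor surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{homology}, $C_{\ge0}$ is a free resolution of $L$, and
$\Ext^i_R(L,R)=H^i(C^*)=0$ for $i>0$. Since $\fm\sigma=0$, the same lemma gives a
decomposition of $R$-modules
\[
L^*=\Ker d_1^*=\Ima d_0^*\oplus k\sigma .
\]
So $k$ is a direct summand of $L^*$, and \ref{bass} completes the proof of (a).

The class of $u$ in $L$ is nonzero. It is killed by the linear forms in
$\Ima d_0^*$, because $d_0u=0$, and by $\sigma$, because $\fm^3=0$. Hence
$L\to L^{**}$ is not injective. Finally, $L^{**}$ has the socle $\Hom_R(k,R)$ as a
direct summand, so it needs at least four generators. As $L$ is generated by two
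elements, it cannot map onto $L^{**}$.
\end{proof}

\begin{theorem}\label{main}
For $s\ge1$ set $M_s=\Coker d_s^*$. Then:
\begin{enumerate}[\quad\rm(1)]
\item $(\TR_i)$ holds for $M_s$ exactly when $i<s$.
\item $(\TR_i)$ holds for $\Tr M_s$ exactly when $i>-s$.
\end{enumerate}
\end{theorem}

The Theorem in the introduction follows. By \ref{transpose}, the conditions with
$i<0$ say that $M_s$ is reflexive and that $\Ext^i_R(M_s^*,R)=0$ for all $i>0$.
Also, $\Ext^0_R(M_s,R)\ne0$, as $M_s$ is nonzero and reflexive. The assertions
about $L$ are in Lemma~\ref{L}.

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Transposition exchanges $(\TR_i)$ and $(\TR_{-i})$, so it suffices to prove (1).
The module $\Tr M_s=\Coker d_s$ is resolved by $C_{\ge s-1}$. Therefore
\[
\Ext^i_R(\Tr M_s,R)=H^{s-1+i}(C^*)=0\quad\text{for all }i\ge1.
\]
By Lemma~\ref{homology}, a free resolution of $M_s$ begins with
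\[
C_0^*\xrightarrow{d_1^*}C_1^*\to\cdots\xrightarrow{d_s^*}C_s^*\to M_s\to0.
\]
Dualizing gives $\Ext^i_R(M_s,R)=H_{s-i}(C)=0$ for $1\le i\le s-1$. The
resolution also shows that $\Coker d_1^*=\Tr L$ is an $(s-1)$st syzygy of $M_s$,
whence
\[
\Ext^{s-1+j}_R(M_s,R)\cong\Ext^j_R(\Tr L,R)\quad\text{for all }j\ge1.
\]
By \ref{transpose}, the module on the right is the kernel of $L\to L^{**}$ for
$j=1$, its cokernel for $j=2$, and $\Ext^{j-2}_R(L^*,R)$ for $j\ge3$. All of these
are nonzero by Lemma~\ref{L}.
\end{proof}

\begin{remark}
In the reverse lexicographic order with $v$ last, the relations in \ref{ring}
have as leading terms $v^2$ and the ten quadratic monomials in $x,y,z,w$. The
monomials divisible by none of these are the ten basis elements of $R$. So $R$
has a quadratic Gr\"obner basis, and it is Koszul by \cite{F}.
\end{remark}

\section{The ring of length eight}

The proof of Lemma~\ref{homology} works with larger ideals in place of $(w)$.
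We write $E_{ij}$ for the $2\times2$ matrix units.

\begin{chunk}\label{block}
Let $S=k\oplus S_1\oplus S_2$ be a graded $k$-algebra, with maximal ideal $\fn$
and with elements $v,x,y,z\in S_1$ satisfying \eqref{rel1}. Define $C$ over $S$ as
in \ref{ring}. Let $J=J_1\oplus J_2$ be a homogeneous ideal such that $C/JC$ and
$C^*/JC^*$ are exact. Suppose that, in suitable bases, $v,x,y,z$ map $J_1$ to
$J_2$ by square matrices $I,X,Y,Z$, where $I$ is the identity. The argument for
\eqref{formula} applies unchanged, now with
\[
\Delta_i=\begin{pmatrix}I&Y\\ \alpha^iX&Z\end{pmatrix}
\qquad\text{and}\qquad
\Delta_i'=\begin{pmatrix}I&\alpha^iX\\ Y&Z\end{pmatrix},
\]
and the cokernels in \eqref{formula} are represented by vectors with entries in
$J_2$. By elimination, $\Delta_i$ has the same corank as $Z-\alpha^iXY$, and
$\Delta_i'$ has the same corank as $Z-\alpha^iYX$.
\end{chunk}

The ring of \cite{JS2} has basis $1$; $v,x,y,z$; $vx,vy,vz$, with multiplication
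given by \eqref{rel1} together with $x^2=vy$ and $y^2=-vx$. The modules considered
there are the cokernels of the maps $d_s^*$. The next result is thus
\cite[Theorem 1.7]{JS2} in its original form.

\begin{proposition}
Theorem~{\rm\ref{main}} also holds over the ring $S$ just described.
\end{proposition}

\begin{proof}
Apply \ref{block} to $J=(x,y)$, with bases $x,y$ and $vx,vy$, noting that
$S/J=k[v,z]/(v^2,z^2)$. Here $X=E_{21}$, $Y=-E_{12}$ and
$Z=\operatorname{diag}(-\alpha^{-1},-1)$, so
\[
Z-\alpha^iXY=\operatorname{diag}(-\alpha^{-1},\,\alpha^i-1),\qquad
Z-\alpha^iYX=\operatorname{diag}(\alpha^i-\alpha^{-1},\,-1).
\]
By \eqref{formula}, $H_i(C)\ne0$ exactly for $i=0,-1$, and $H^i(C^*)=0$ for
$i\ge0$. Moreover,
\[
K:=\Ker d_0^*=\Ima d_{-1}^*\oplus k\sigma
\quad\text{for some nonzero }\sigma\in\fn^2C_{-1}^*.
\]
The proof of Theorem~\ref{main} uses only the vanishing of $H_i(C)$ and
$H^i(C^*)$ for $i\ge1$, and Lemma~\ref{L}. It remains to check that lemma for
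$L=\Coker d_1$ over $S$. As before, $\Ext^i_S(L,S)=0$ for $i>0$.

We have $L^*=\Ima d_0^*\cong C_{-1}^*/K$. The columns of $d_{-1}$ are linearly
independent over $k$, so $\Ker d_{-1}$ lies in $\fn C_{-1}$ and is killed by
$\sigma$. Therefore $L^{**}=\Ker d_{-1}$. The natural map $L\to L^{**}$ is induced
by $d_0$, so it has kernel $H_0(C)\ne0$ and cokernel $H_{-1}(C)\ne0$.

The map $K\to S$ that kills $\Ima d_{-1}^*$ and sends $\sigma$ to $vx$ does not
extend to $C_{-1}^*$, since an extension would be an element of $\Ker d_{-1}$ not
killed by $\sigma$. Thus $\Ext^1_S(L^*,S)\ne0$. For $i\ge2$ we have
$\Ext^i_S(L^*,S)\cong\Ext^{i-1}_S(K,S)$, which is nonzero by \ref{bass}.
\end{proof}

\section{Reflexivity}

Jorgensen and \c Sega ask in \cite[\S2]{JS2} whether, over an Artinian local ring,
a module that violates only finitely many of the conditions $(\TR_i)$ must be
totally reflexive. Ringel and Zhang show in \cite[1.7]{RZ1} that (ii) and (iii) do
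not imply (i) over noncommutative algebras, and they ask about commutative rings.
We know of no earlier answer to either question.

Both are settled by a complex $C$ that has homology in just two adjacent degrees
and whose dual is exact. The connection with such complexes is explained in
\cite[2.1]{RZ2}. We obtain one from a $B$-module of length four that distinguishes
$C$ from $C^*$; a module of this length with a different asymmetry appears in
\cite[\S3]{JS1}.

\begin{proposition}
There is an Artinian local ring $S$, with Hilbert series $1+6t+5t^2$, and a finite
$S$-module $L$ for which $(\TR_i)$ fails exactly when $i=-1$ or $i=-2$. In
particular, $L$ satisfies {\rm(ii)} and {\rm(iii)} but not {\rm(i)}.
\end{proposition}

\begin{proof}
Let $J_1=J_2=k^2$. Make $J=J_1\oplus J_2$ a graded $B$-module by letting
$v,x,y,z$ annihilate $J_2$ and map $J_1$ to $J_2$ by
\[
I,\qquad X=E_{11},\qquad Y=E_{12},\qquad Z=E_{12}+E_{21}.
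\]
The relations of $B$ are respected, since all quadratic forms act as zero. Let $S$
be the trivial extension of $B$ by $J$. The proof of Lemma~\ref{homology} shows that
$C$ and $C^*$ are exact over $S/J=B$, so \ref{block} applies. As $XY=E_{12}$ and
$YX=0$, we get
\[
\det(Z-\alpha^iXY)=\alpha^i-1\qquad\text{and}\qquad\det(Z-\alpha^iYX)=-1.
\]
Hence $C^*$ is exact, while $H_i(C)\ne0$ exactly for $i=0,-1$.

The module $L=\Coker d_1$ is resolved by $C_{\ge0}$, and $\Tr L$ is resolved by
$\cdots\to C_{-1}^*\to C_0^*\to C_1^*$. For $i>0$ this gives
$\Ext^i_S(L,S)=H^i(C^*)=0$ and $\Ext^i_S(\Tr L,S)=H_{1-i}(C)$. The latter is nonzero
exactly for $i=1,2$. The last assertion follows from \ref{transpose}.
\end{proof}

Every example in this paper depends on a unit of infinite order in the residue
field. We do not know whether this can be avoided.

\begin{question}
Does (ii) imply total reflexivity for finite modules over a finite commutative
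local ring?
\end{question}

\end{document}
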